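\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{\em Theorem}
\newtheorem{conjecture}{\em Conjecture}
\newtheorem{definition}{\em Definition}
\newtheorem{lemma}{\em Lemma}
\newtheorem{remark}{\em Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{Normal edge-colorings and non-conflicting flows in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-coloring of a cubic graph is normal if the two ends of each edge see, together, exactly three or exactly five colors. Every nowhere-zero $\Z_2^3$-flow is a normal $7$-edge-coloring. Five colors are now known to be insufficient for bridgeless cubic graphs, and \v{S}\'amal's conjecture that six suffice is open. As a way to prove it, Mazzuoccolo and Mkrtchyan conjectured that every $3$-edge-connected cubic graph other than the Petersen graph has a nowhere-zero $\Z_2^3$-flow in which two values can be identified without losing normality. We disprove their conjecture. We construct infinitely many $3$-edge-connected cubic graphs, the smallest on $70$ vertices, for which no identification of flow values gives a normal $6$-edge-coloring, although all of them have a normal $5$-edge-coloring. On a second family of graphs, we show that their conjecture is equivalent to the five-line conjecture of M\'a\v{c}ajov\'a and \v{S}koviera for $3$-edge-connected graphs. Finally, we prove that it holds for cyclically $20$-edge-connected graphs.
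\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Jaeger's Petersen Coloring Conjecture \cite{J88} is equivalent to the statement that every bridgeless cubic graph has a normal $5$-edge-coloring \cite{J85}. It was disproved in 2026, and the smallest known counterexamples have $52$ vertices \cite{Putman,GJM}. In the other direction, Jaeger's $8$-flow theorem \cite{J79} gives a normal $7$-edge-coloring of every bridgeless cubic graph \cite{Bilkova}. Mazzuoccolo and Mkrtchyan \cite{MM7} extended this bound, again by means of flows, to all simple cubic graphs. Thus the optimal bound for bridgeless cubic graphs is six or seven.

The general strategy that has been proposed for reaching six is to choose a flow so carefully that two of its seven values can share a color \cite{MM6,Mk}. We prove that this strategy fails, even for $3$-edge-connected graphs. Section~\ref{sec:aux} describes how such a flow must behave on a Petersen graph with one vertex removed. Section~\ref{sec:main} uses this description to construct the counterexamples. The Appendix shows that no counterexample has large cyclic edge-connectivity. We do not decide whether six colors always suffice.

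We now give the definitions. Graphs are finite and may have parallel edges. Loops occur only as a result of contraction. Edge-colorings are proper, and a vertex \emph{sees} the colors of the edges incident to it. The Petersen graph is denoted by $P$.

\begin{definition}
In an edge-coloring of a cubic graph, an edge is {\bf poor} if its two ends together see three colors, and {\bf rich} if they see five. The coloring is {\bf normal} if each edge is poor or rich. The least number of colors in a normal edge-coloring of $G$ is denoted by $\chi'_N(G)$.
\end{definition}

\begin{conjecture}[\v{S}\'amal, see \cite{MM6,Mk}]\label{conj:six}
Every bridgeless cubic graph $G$ satisfies $\chi'_N(G)\le 6$.
\end{conjecture}

This is known for claw-free graphs, permutation snarks and treelike snarks \cite{MM6}, and for graphs of oddness two \cite{FLSS}.

By a \emph{flow} we always mean a nowhere-zero $\Z_2^3$-flow. This is an assignment of non-zero elements of $\Z_2^3$ to the edges whose sum at each vertex is zero. The sum over each edge-cut is then zero as well. A \emph{line} is a set of three non-zero elements with sum zero. The seven lines form the Fano plane. In a cubic graph the flow values at each vertex form a line, and two distinct lines have exactly one common element. Hence a flow is a normal $7$-edge-coloring.

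\begin{definition}\label{def:nc}
Let $x,y$ be distinct non-zero elements of $\Z_2^3$. A flow of a cubic graph is {\bf non-conflicting for $x,y$} if
\begin{enumerate}[(i)]
\item no vertex sees both $x$ and $y$, and
\item no edge joins a vertex that sees $x$ to a vertex that sees $y$.
\end{enumerate}
It is {\bf non-conflicting} if it is so for some pair $x,y$.
\end{definition}

Giving $x$ and $y$ the same color turns such a flow into a normal $6$-edge-coloring. The Petersen graph has no non-conflicting flow, and it was expected to be the only $3$-edge-connected exception.

\begin{conjecture}[Mazzuoccolo and Mkrtchyan \cite{MM6}, see also \cite{Mk}]\label{conj:nc}
Every $3$-edge-connected cubic graph other than $P$ has a non-conflicting flow.
\end{conjecture}

Conjecture~\ref{conj:nc} implies Conjecture~\ref{conj:six} \cite{MM6}. The closest earlier work is that of Mkrtchyan \cite{Mk}. He found non-conflicting flows in bridgeless claw-free cubic graphs, and in bridgeless cubic graphs other than $P$ that have a $2$-factor with at most two cycles. He also constructed infinitely many $2$-edge-connected cubic graphs without such a flow. These leave Conjecture~\ref{conj:nc} open, and $2$-edge-cuts are no obstacle to Conjecture~\ref{conj:six}, since a smallest counterexample to it is $3$-edge-connected.

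Our main result, Theorem~\ref{thm:main}, disproves Conjecture~\ref{conj:nc} and shows that no finite list of exceptions can repair it. The first counterexample is obtained from the incidence graph of the Fano plane by replacing each of the seven lines with a Petersen graph minus a vertex.

We also relate Conjecture~\ref{conj:nc} to the following weakening of the Berge--Fulkerson Conjecture.

\begin{conjecture}[M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}]\label{conj:five}
Every bridgeless cubic graph has a flow in which at most five lines occur at the vertices.
\end{conjecture}

Equivalently, every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut \cite{MS,KMZ}. Theorem~\ref{thm:five} shows that the $3$-edge-connected case of this open problem is a special case of Conjecture~\ref{conj:nc}.

\section{Some Auxiliary Results}\label{sec:aux}

Whenever $x$ and $y$ are given, we put $z=x+y$ and $L=\{x,y,z\}$.

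\begin{remark}\label{rem:type}
Let $f$ be a flow of a cubic graph that satisfies (i) of Definition~\ref{def:nc}. No vertex sees the line $L$, so each vertex sees exactly one element of $L$. We call this element the {\bf type} of the vertex. The edges with values in $L$ form a perfect matching $M_f$, and the two ends of an edge of $M_f$ have the same type. Condition (ii) says that no vertex of type $x$ is adjacent to a vertex of type $y$.
\end{remark}

Flows are constructed by the following standard device (see \cite{HS}).

\begin{lemma}\label{lem:extend}
Let $C$ be a cycle of a cubic graph. Suppose that, for each $w\in V(C)$, the edge at $w$ outside $E(C)$ has a value $h(w)\in L$, and that $\sum_{w\in V(C)}h(w)=0$. Then the edges of $C$ can be given values outside $L\cup\{0\}$ so that the sum at each vertex of $C$ is zero. The value of one edge of $C$ can be chosen arbitrarily outside $L\cup\{0\}$.
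\end{lemma}

\begin{proof}
Start from the chosen edge and go around $C$, adding $h(w)$ on passing through $w$. We return to the initial value. All values lie in the same non-trivial coset of the subgroup $L\cup\{0\}$.
\end{proof}

One could try to save a color by identifying several pairs of flow values at once. The next lemma shows that this gives nothing new.

\begin{lemma}\label{lem:identify}
Let $G$ be a cubic graph that is not $3$-edge-colorable, let $f$ be a flow of $G$, and let $\pi:\Z_2^3\setminus\{0\}\to\{1,\dots,6\}$ be any map. If $\pi\circ f$ is a normal edge-coloring, then $f$ is non-conflicting.
\end{lemma}

\begin{proof}
Choose $x\ne y$ with $\pi(x)=\pi(y)$. Condition (i) holds because $\pi\circ f$ is proper. Suppose that (ii) fails at an edge $uv$. Its value $c$ is not in $L$, and its ends see the values $\{c,x,x+c\}$ and $\{c,y,y+c\}$. In $\pi\circ f$ they have two colors in common, so $uv$ is poor. Therefore $\pi(x+c)=\pi(y+c)$.

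Let $L'=\{z,c,c+z\}$. The other four non-zero elements form the set $S=\{x,y,x+c,y+c\}$. Each vertex either sees $L'$ or sees exactly two values in $S$. In the second case these two values have different colors. So one lies in $\{x,y\}$, the other lies in $\{x+c,y+c\}$, and the third value at the vertex is $c$ or $c+z$. It follows that the edges with values in $S$ form disjoint even cycles, colored alternately with $\pi(x)$ and $\pi(x+c)$.

If $\pi(c)=\pi(c+z)$, then no vertex sees $L'$. The even cycles then form a $2$-factor, and $G$ is $3$-edge-colorable, a contradiction.

Hence $\pi(c)\neq\pi(c+z)$. Each edge of one of these cycles is poor, because its ends have two colors in common. Thus, along any one cycle, the third edges all have the same color and hence the same value in $L'$. Replace the values on each cycle alternately by the other two elements of $L'$. The result is a $3$-edge-coloring of $G$, again a contradiction.
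\end{proof}

We use the usual \emph{star product} of two cubic graphs: delete a vertex from each, and join the three neighbors of the first to the three neighbors of the second by a matching. A star product of two $3$-edge-connected cubic graphs is $3$-edge-connected.

For a cubic graph $G$ and a set $U\subseteq V(G)$, let $G^U$ be obtained by taking a star product with a copy of $P$ at each vertex of $U$. Thus each $u\in U$ is replaced by a copy $Q_u$ of $P$ minus a vertex. We regard the edges of $G$ as edges of $G^U$, so the three edges of $G$ at $u$ are the edges that leave $Q_u$. Contracting everything outside $Q_u$ to one vertex gives back $P$.

We need the following familiar facts about $P$.
\begin{enumerate}[(P1)]
\item Every edge lies in a perfect matching. The complement of any perfect matching consists of two $5$-cycles, and all five matching edges run between them. Any two of these five edges have adjacent ends on exactly one of the two cycles.
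\item For each vertex $v$, the graph $P-v$ has a Hamiltonian cycle.
\item $P$ has a $5$-edge-coloring in which every edge is rich. Indeed, take the $2$-subsets of $\{1,\dots,5\}$ as vertices, and color the edge between two disjoint pairs with the remaining element. The vertex $\{4,5\}$ sees $\{1,2,3\}$, and its neighbor along the edge of color $i$ sees $\{i,4,5\}$.
\end{enumerate}

The reason why $P$ has no non-conflicting flow (compare \cite{Mk}) also restricts the flows on $Q_u$.

\begin{lemma}\label{lem:piece}
Let $f$ be a flow of $G^U$ that is non-conflicting for $x,y$, and let $u\in U$. Then one or three of the edges leaving $Q_u$ belong to $M_f$. If exactly one does, say $e$, then
\begin{enumerate}[(a)]
\item $f(e)\in\{x,y\}$, and
\item for one of the other two edges leaving $Q_u$, the end in $Q_u$ has as its type the element of $\{x,y\}$ different from $f(e)$.
\end{enumerate}
\end{lemma}

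\begin{proof}
The first assertion holds because $Q_u$ has nine vertices. Suppose that $e$ is the only edge of $M_f$ leaving $Q_u$. Contract everything outside $Q_u$ to a vertex $v$. We obtain a flow of $P$ whose edges with values in $L$ form a perfect matching $M$. The vertex $v$ has type $f(e)$, and the other vertices keep their types.

Let $C$ and $C'$ be the two $5$-cycles of $P-M$, with $v\in V(C')$. Since $M$ is an edge-cut, its five values sum to zero. So the numbers of occurrences of $x$, $y$ and $z$ on $M$ have the same parity. They add up to five, and hence they are $3,1,1$ in some order.

Suppose that $x$ occurs three times. Then $C$ has one vertex of type $y$ and only one of type $z$, so the former has a neighbor of type $x$ on $C$. This is impossible, as $C$ lies in $Q_u$. By symmetry, $y$ does not occur three times either.

Thus $M$ has exactly one edge of value $x$ and exactly one of value $y$. Their ends on $C$ are not adjacent. By (P1), their ends on $C'$ are adjacent. Since $f$ is non-conflicting, the edge joining these two ends cannot lie in $Q_u$. Hence one of the two ends is $v$, which gives (a). The other is joined to $v$ by an edge outside $M$, which gives (b).
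\end{proof}

Let $B$ be a cubic bipartite graph with ordered bipartition $(X,Y)$. Call $B$ \emph{splittable} if $X$ can be colored with two colors so that every vertex of $Y$ has neighbors of both colors. This is $2$-colorability of the hypergraph whose incidence graph is $B$. The next lemma combines the classical fact that the Fano plane is not $2$-colorable with a Haj\'os-type construction.

\begin{lemma}\label{lem:fano}
For every $k\geq1$, there is a simple $3$-edge-connected cubic bipartite graph $B_k$, with bipartition $(X_k,Y_k)$ and $|X_k|=|Y_k|=6k+1$, that is not splittable.
\end{lemma}

\begin{proof}
Let $B_1$ be the Heawood graph, where $X_1$ is the set of points and $Y_1$ the set of lines of the Fano plane. In a $2$-coloring of the points, some color class $S$ has at least four elements. Suppose that $S$ contains no line. Each of the three lines through a point of $S$ contains at most one further point of $S$. So $|S|=4$, and each of these three lines contains exactly one further point of $S$. The lines that meet $S$ are therefore the six lines determined by its pairs. The seventh line lies in the other color class. Hence $B_1$ is not splittable.

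To obtain $B_{k+1}$, take a star product of $B_k$ at a vertex $\ell\in Y_k$ and a new copy of $B_1$ at a point $q\in X_1$. The three new edges join the neighbors $p_1,p_2,p_3$ of $\ell$ to the three lines through $q$. The result is simple, $3$-edge-connected and bipartite, with classes
\[
X_{k+1}=X_k\cup(X_1\setminus\{q\}),\qquad Y_{k+1}=(Y_k\setminus\{\ell\})\cup Y_1 .
\]
Suppose that some coloring splits $B_{k+1}$. Its restriction to $X_k$ gives both colors to the neighborhood of every vertex of $Y_k\setminus\{\ell\}$. As $B_k$ is not splittable, $p_1,p_2,p_3$ have the same color. Giving this color to $q$ splits the new copy of $B_1$, a contradiction.
\end{proof}

\section{The Main Result}\label{sec:main}

We first show that the pieces $Q_u$, when placed on one side of a bipartite graph, force a $2$-coloring of the other side.

\begin{theorem}\label{thm:split}
Let $B$ be a cubic bipartite graph with bipartition $(X,Y)$. If $B^Y$ has a non-conflicting flow, then $B$ is splittable.
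\end{theorem}

\begin{proof}
Let $f$ be a flow of $B^Y$ that is non-conflicting for $x,y$. Every edge of $B$ joins a vertex of $X$ to one of the pieces $Q_\ell$ with $\ell\in Y$. Exactly $|X|$ of these edges belong to $M_f$, one at each vertex of $X$. By Lemma~\ref{lem:piece}, at least one edge of $M_f$ leaves each piece. Since $|X|=|Y|$, exactly one leaves each piece.

By Lemma~\ref{lem:piece}(a), all these edges have value $x$ or $y$. Hence every vertex of $X$ has type $x$ or $y$. We show that this $2$-coloring of $X$ splits $B$.

Let $\ell\in Y$, and let $p\in X$ be the outer end of the edge of $M_f$ that leaves $Q_\ell$. By symmetry, assume that $p$ has type $x$. By Lemma~\ref{lem:piece}(b), another edge leaving $Q_\ell$ joins a vertex of type $y$ in $Q_\ell$ to a vertex $p'\in X$. As $f$ is non-conflicting, $p'$ does not have type $x$, so it has type $y$. Thus $\ell$ has neighbors of both colors in $B$.
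\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge1$, there is a simple $3$-edge-connected cubic graph $G_k$ on $60k+10$ vertices such that
\begin{enumerate}[(a)]
\item $G_k$ has no non-conflicting flow;
\item there is no flow $f$ of $G_k$ and no map $\pi:\Z_2^3\setminus\{0\}\to\{1,\dots,6\}$ for which $\pi\circ f$ is a normal edge-coloring;
\item $\chi'_N(G_k)=5$.
\end{enumerate}
In particular, Conjecture~\ref{conj:nc} is false.
\end{theorem}

\begin{proof}
Take $B_k$ from Lemma~\ref{lem:fano} and put $G_k=B_k^{Y_k}$. This graph is simple and $3$-edge-connected, and it has $(6k+1)+9(6k+1)$ vertices. Theorem~\ref{thm:split} gives (a).

A $3$-edge-coloring may be viewed as a flow with all values on one line. Such a flow is non-conflicting for any pair $x,y$ outside that line. By (a), $G_k$ is therefore not $3$-edge-colorable. Now (b) follows from (a) and Lemma~\ref{lem:identify}.

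In a normal edge-coloring with at most four colors, every edge is poor. In a connected graph, only three colors are then used. Hence $\chi'_N(G_k)\geq5$.

For the reverse inequality, color the edges of the bipartite graph $B_k$ with $1,2,3$, using K\"onig's theorem. For each $\ell\in Y_k$, view $Q_\ell$ as $P-\{4,5\}$ and give it the coloring in (P3). Permute the colors $1,2,3$ in this coloring so that the three edges leaving $Q_\ell$ get the colors they have in $B_k$. The edges inside the pieces are rich. An edge of $B_k$ with color $i$ has one end that sees $\{1,2,3\}$ and one that sees $\{i,4,5\}$, so it is rich too. This proves (c).
\end{proof}

We now replace all the vertices of a graph, instead of one side of a bipartition. Write $G^*=G^{V(G)}$.

\begin{remark}\label{rem:easy}
For every cubic graph $G$, we have $\chi'_N(G^*)\le6$. Color each piece as in (P3), with $\{4,5\}$ as the deleted vertex, and give color $6$ to all edges of $G$. Both ends of an edge of $G$ then see $\{4,5,6\}$, so these edges are poor. Color $6$ is new, and no edge inside a piece joins two vertices that see it. Hence the edges inside the pieces remain rich.
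\end{remark}

Conjecture~\ref{conj:six} is thus immediate for the graphs $G^*$. Finding a non-conflicting flow in them is another matter.

\begin{theorem}\label{thm:five}
Let $G$ be a cubic graph. Then $G^*$ has a non-conflicting flow if and only if $G$ has a flow in which at most five lines occur at the vertices.
\end{theorem}

\begin{proof}
Let $f$ be a flow of $G^*$ that is non-conflicting for $x,y$. Its restriction to $E(G)$ is a flow of $G$, because the edges at any vertex of $G$ form an edge-cut of $G^*$. By Lemma~\ref{lem:piece}, the line at a vertex of $G$ is either $L$ or meets $L$ only in $x$ or only in $y$. So the two lines through $z$ other than $L$ do not occur.

Conversely, let $g$ be a flow of $G$ that misses two lines. Let $z$ be their common element, and let $L=\{x,y,z\}$ be the third line through $z$. Each vertex of $G$ either sees $L$, or sees exactly one element of $L$, which is $x$ or $y$. The edges with values outside $L$ form disjoint cycles. Orient each of these cycles cyclically. We extend $g$ to each piece $Q_u$ so that no vertex sees $L$ and no edge inside $Q_u$ joins types $x$ and $y$.

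\medskip
Case 1: $u$ sees $L$. By (P2), $Q_u$ has a Hamiltonian cycle $C$. Give the value $z$ to its three chords. The sum in Lemma~\ref{lem:extend} is $x+y+z+6z=0$, so the values extend to $C$. The only vertices of $Q_u$ with type $x$ or $y$ are the ends of two of the edges leaving $Q_u$. They are not adjacent, since $P$ has no triangle.

\medskip
Case 2: $u$ lies on an oriented cycle. Let $e^-$ and $e^+$ be the edges of that cycle which enter and leave $u$, and let $e$ be the third edge at $u$. By symmetry, assume that $g(e)=x$. View $Q_u$ as $P-v$, and choose a perfect matching $M$ of $P$ containing $e$. Let $C$ and $C'$ be the cycles of $P-M$, with $v\in V(C')$. Let $w$ be the end of $e^+$ in $Q_u$.

Give the value $y$ to the edge of $M$ at $w$, and the value $z$ to the remaining three edges of $M\setminus\{e\}$. The five values on $M$ sum to zero. Apply Lemma~\ref{lem:extend} to $C$ and to $C'$, choosing the value $g(e^-)$ for $e^-$. Then $e^+$ receives $g(e^-)+x=g(e^+)$, as required.

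The matching edges with values $x$ and $y$ have the adjacent ends $v$ and $w$ on $C'$. By (P1), their ends on $C$ are not adjacent. So no edge inside $Q_u$ joins types $x$ and $y$. Note also that the end of $e^-$ in $Q_u$ has type $z$.

\medskip
We have obtained a flow of $G^*$ that satisfies (i). It remains to check (ii) on the edges of $G$. An edge with value in $L$ joins two vertices of the same type. Every other edge of $G$ is oriented, and its head has type $z$ by Case 2. Hence the flow is non-conflicting.
\end{proof}

If $G$ is $3$-edge-connected, then so is $G^*$. Therefore any corrected form of Conjecture~\ref{conj:nc} that still covers the graphs $G^*$ implies Conjecture~\ref{conj:five} for $3$-edge-connected graphs.

\section*{Appendix}

The graphs $G_k$ have many non-trivial $3$-edge-cuts, and it is natural to ask whether Theorem~\ref{thm:main} extends to arbitrarily large cyclic edge-connectivity. It does not. We use the following matroid form of Haxell's theorem on independent transversals. It is the case of independence complexes in the theorem of Aharoni and Berger on the intersection of a matroid and a simplicial complex.

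\begin{theorem}[\cite{AB}]\label{thm:AB}
Let $\Gamma$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge1$. Let $\mathcal M$ be a matroid on $V(\Gamma)$ with $2\Delta$ pairwise disjoint bases. Then some base of $\mathcal M$ is an independent set of $\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:twenty}
Every bridgeless, cyclically $20$-edge-connected cubic graph has a non-conflicting flow.
\end{theorem}

\begin{proof}
Let $G$ be such a graph, let $M$ be a perfect matching of $G$, and let $F=G-M$. If $F$ is a single cycle, then $G$ is $3$-edge-colorable and we are done. Otherwise, let $H$ be obtained by contracting each cycle of $F$, so that $E(H)=M$. The graph $H$ is $20$-edge-connected. By the theorem of Nash-Williams and Tutte (see \cite{Zhang}), it has ten edge-disjoint spanning trees.

Let $\mathcal M$ be the direct sum of two copies of the cycle matroid of $H$, on the ground set $M\times\{x,y\}$. It has ten pairwise disjoint bases. Define a graph $\Gamma$ on this ground set by joining $(e,x)$ to $(e',y)$ whenever $e=e'$ or some edge of $F$ joins an end of $e$ to an end of $e'$. Its maximum degree is at most five. By Theorem~\ref{thm:AB}, $H$ has two edge-disjoint spanning trees $T_x$ and $T_y$ such that no edge of $F$ joins an end of an edge of $T_x$ to an end of an edge of $T_y$.

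The number of odd cycles of $F$ is even. Hence $T_x$ and $T_y$ contain edge sets $J_x$ and $J_y$, respectively, whose vertices of odd degree in $H$ are exactly the odd cycles of $F$. Give the value $x$ to $J_x$, the value $y$ to $J_y$, and the value $z$ to the rest of $M$.

On each cycle of $F$, the number of vertices that see $x$ and the number that see $y$ both have the parity of the length of the cycle. Consequently, so does the number that see $z$. Lemma~\ref{lem:extend} now extends the values to a flow of $G$. By the choice of the trees, this flow is non-conflicting for $x,y$.
\end{proof}

Thus there is a least integer $t$ such that every bridgeless, cyclically $t$-edge-connected cubic graph other than $P$ has a non-conflicting flow. Theorems~\ref{thm:main} and~\ref{thm:twenty} give $4\le t\le 20$. We do not know whether $t=4$.

\end{document}
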